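\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\def\Br{{\rm Br}}
\def\Pic{{\rm Pic}}
\def\NS{{\rm NS}}
\def\Gal{{\rm Gal}}
\def\Gr{{\rm Gr}}
\def\Hom{{\rm Hom}}
\def\Ext{{\rm Ext}}
\def\Coker{{\rm Coker}}
\def\cores{{\rm cores}}
\def\tors{{\rm tors}}
\def\ov{\overline}
\def\Ga{\Gamma}
\def\lra{\longrightarrow}
\def\K{{\mathcal K}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\G{{\mathbb G}}
\def\A{{\mathbb A}}

\title{On the transcendental Brauer group of singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract}

\noindent Colliot-Th\'el\`ene and Skorobogatov showed that
$\Br(X)\to\Br(\ov X)^\Ga$ has finite cokernel when $X$ is smooth and
projective in characteristic zero. We prove that over a number field this
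holds for every separated scheme of finite type. More generally, suppose
that $X$ is normal or that $\ov X$ can be defined over $\ov\Q$. Then the
cokernel is finite as soon as $X$ is proper or the ground field is finitely
generated. In the proper case one bound serves for all extensions of the
ground field. On the other hand, the cokernel is infinite for a certain
projective surface with one singular point over a field of transcendence
degree one. Finiteness for all varieties over all finitely generated fields
is equivalent to the finiteness of $\Br(\ov Y)^\Ga$ for all smooth
projective $Y$ over such fields.

\medskip

MSC-class: 14F22; 14C30, 14F30, 11G35

\section*{Introduction}

Let $k$ be a field of characteristic zero, with algebraic closure $\ov k$
and absolute Galois group $\Ga$. By a {\it variety} over $k$ we mean any
separated $k$-scheme $X$ of finite type; it may be singular, reducible or
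non-proper. Put $\ov X=X\times_k\ov k$, and write $\Br(X)$ for the torsion
subgroup of $H^2_{\rm\acute et}(X,\G_m)$. The transcendental Brauer group of
$X$ is the image of
$$\alpha:\Br(X)\lra\Br(\ov X)^\Ga,$$
so that $\Coker(\alpha)$ measures the failure of Galois descent for Brauer
classes.

Colliot-Th\'el\`ene and Skorobogatov proved that $\Coker(\alpha)$ is finite
if $X$ is smooth and projective \cite[Thm.~2.1]{CTS}. They deduced the same
for smooth quasi-projective $X$ when $k$ is finitely generated over $\Q$
\cite[Thm.~6.2\,(i)]{CTS}. Their method has since been applied in positive
characteristic by Yuan \cite{Yu} and to fibrations by Qin \cite{Qi}, and
Diaz \cite{Di} has treated higher Brauer groups. All these results concern
smooth varieties. For pinched varieties, the kernel of $\alpha$ is studied
in \cite{GA}. We consider the following question.

\smallskip

{\it For which singular varieties is the cokernel of $\alpha$ finite?}

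\smallskip

Over a number field the answer is: for all of them. This is a special case
of our main result, Theorem \ref{main}, which contains both theorems of
\cite{CTS} just quoted.

\smallskip

{\it Suppose that $X$ is normal, or that $\ov X$ can be defined over
$\ov\Q$. If $X$ is proper, then $\Coker(\alpha)$ is finite, and its order
remains bounded when $k$ is replaced by arbitrary extension fields. If $k$
is finitely generated over $\Q$, then $\Coker(\alpha)$ is finite whether or
not $X$ is proper.}

\smallskip

The hypothesis on $X$ cannot be dropped. Theorem \ref{counter} gives a
projective surface with a single singular point, over a field of
transcendence degree $1$ over $\Q$, for which $\Coker(\alpha)$ is infinite.
That field is not finitely generated. Theorem \ref{equiv} shows that the
hypothesis can be dropped over all finitely generated fields if and only if
$\Br(\ov Y)^\Ga$ is finite for every smooth projective $Y$ over such a
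field. This is the question of \cite{SZ} with which \cite{CTS} opens. A
positive answer implies the Tate conjecture for divisors, and we do not
answer it here.

\medskip

Two ideas are taken from \cite{CTS}: restricting to a curve, and reading a
Hochschild--Serre differential as the connecting map of a $2$-extension.
For $X$ smooth and projective, the Picard variety of $X$ is, up to isogeny,
a direct factor of the Jacobian of a suitable curve. For a non-normal
variety these groups contain tori, and Poincar\'e reducibility fails. In
Section \ref{proof} we use the weight filtration to show that this failure
leaves just one obstruction, which lies in a sum of copies of $\Br(k)$.

Section \ref{arith} bounds that obstruction over a number field, place by
place. The tools are the theorem of Bloch and Kato on de Rham extensions
and, at almost all places, Fontaine--Laffaille theory. A corestriction
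argument makes the bound independent of the field. Neither the Tate
conjecture nor the finiteness of Tate--Shafarevich groups is assumed.
Section \ref{pinched} contains the counterexample, and Section \ref{fg}
deals with arbitrary varieties over finitely generated fields.

\section{Preliminaries}

All ground fields have characteristic zero. Cohomology of schemes is
\'etale cohomology, and $\mu$ is the sheaf of all roots of unity. A $p$-adic
field is a finite extension of $\Q_p$. For an extension $K/k$ we put
$\Ga_K=\Gal(\ov K/K)$ and write $\alpha_K$ for the map
$\Br(X_K)\to\Br(X_{\ov K})^{\Ga_K}$.

\subsection{The Brauer group}\label{brauer}

The Kummer sequences give, for $X$ and likewise for $\ov X$, an exact
sequence
\begin{equation}
0\to\Pic(X)\otimes\Q/\Z\to H^2(X,\mu)\to\Br(X)\to0.\label{kummer}
\end{equation}
The group $H^2(\ov X,\mu)$ is unchanged by an extension of algebraically
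closed fields. By comparison with singular cohomology it embeds in
$(\Q/\Z)^r$ for some $r$. A subquotient killed by $n$ therefore has order
dividing $n^r$. To bound the orders of the groups $\Coker(\alpha_K)$ it is
thus enough to bound their exponents.

\begin{lem}\label{change}
{\rm (i)} If $[K:k]=d$ and $n$ kills $\Coker(\alpha_K)$, then $dn$ kills
$\Coker(\alpha)$. The same holds with $H^2(-,\mu)$ in place of $\Br$.

{\rm (ii)} If $k$ is algebraically closed in $K$, then $\Coker(\alpha_K)$ is
a quotient of $\Coker(\alpha)$.
\end{lem}
{\it Proof.} (i) If $x$ is a $\Ga$-invariant class and $y$ lifts $nx$ to
$X_K$, then the corestriction of $y$ along the finite \'etale map $X_K\to X$
lifts $dnx$; cf.\ \cite[\S1.4]{CTS}.

(ii) The map $\Br(\ov X)\to\Br(X_{\ov K})$ is surjective by (\ref{kummer}).
It is injective because $\ov K$ is a union of finitely generated
$\ov k$-algebras, each of which has a $\ov k$-point. Since $\Ga_K\to\Ga$ is
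onto, the two groups have the same invariants. QED

\subsection{Weights}\label{weights}

Here and in \S\ref{bounded} we fix an embedding $\ov k\subset\C$. We use a
rudimentary form of the mixed realisations of Deligne, Jannsen \cite{Ja}
and Huber \cite{Hu}.

A {\it system} is a rational mixed Hodge structure $V$ together with, for
each prime $\ell$, a continuous action of $\Ga$ on $V_\ell=V\otimes\Q_\ell$
that preserves the weight filtration $W$. We require $V$ to contain a {\it
stable lattice}, that is, a lattice $L$ such that every
$L_\ell=L\otimes\Z_\ell$ is $\Ga$-stable. Morphisms are $\Ga$-equivariant
morphisms of mixed Hodge structures. Systems form an abelian category on
which the functors $W_w$ and $\Gr_w=W_w/W_{w-1}$ are exact.

A $k$-variety $Z$ and a closed subvariety $Z'$ give systems
$$V^i(Z)=H^i(Z(\C),\Q(1)),\qquad V^i(Z,Z')=H^i(Z(\C),Z'(\C);\Q(1)),$$
and the long exact sequence of the pair is a sequence of systems. Note that
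the twist lowers weights by $2$. A system is {\it geometric} if it is a
subquotient of a finite sum of Tate twists of systems $V^i(Z)$. The system
$V^i(Z,Z')$ is geometric: by excision it is the kernel of the restriction
from $V^i(Z\sqcup_{Z'}Z)$ to one copy of $Z$, that copy being a retract. For
an abelian variety $J$ we write $V(J)$ for the geometric system
$H_1(J(\C),\Q)$, which is pure of weight $-1$.

We need three standard facts.

\smallskip

(W1) The weights of $V^1(Z)$ lie in $\{-2,-1,0\}$. Weight $-2$ is absent if
$Z$ is smooth, and weight $0$ is absent if $Z$ is proper. If $Z$ is proper,
then $V^2(Z)=W_0V^2(Z)$. See \cite[8.2.4]{De1}.

(W2) The Chern class of a line bundle on $\ov Z$ defines a morphism of mixed
Hodge structures $\Q(0)\to V^2(Z)$. See \cite[\S9.1]{De1}.

(W3) A pure geometric system is semisimple. It is a direct summand of a
finite sum of systems $V^i(Y)(j)$ of the same weight, with $Y$ smooth and
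projective over $k$.

\smallskip

We recall why (W3) holds. Take a proper hypercovering $U_\bullet\to Z$ over
$k$, where $U_\bullet$ is the complement of a strict normal crossing divisor
in a smooth projective simplicial variety. The weight spectral sequence
\cite[\S8.1]{De1} exists compatibly in singular and in $\ell$-adic
cohomology, see \cite{Ja,Hu}. Its initial terms are sums of twisted
cohomology groups of smooth projective $k$-varieties, so a pure geometric
system is a subquotient of such a sum. The Lefschetz decomposition for an
ample class defined over $k$ gives a $\Ga$-equivariant polarisation of
$V^i(Y)$. Orthogonal complements then show that $V^i(Y)$ is a semisimple
system.

\subsection{Galois cohomology up to bounded exponent}\label{bounded}

Let $\K$ be a set of fields between $k$ and $\ov k$. For a discrete
$\Ga$-module $M$ put
$$h^i(M)=\prod_{K\in\K}H^i(K,M).$$
We regard $h^i(M)$ as an object of the quotient of the category of abelian
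groups by the Serre subcategory of groups of finite exponent. A family of
homomorphisms indexed by $\K$ is zero (respectively, surjective) in this
category exactly when one positive integer kills all the images
(respectively, all the cokernels).

A map of $\Ga$-modules with finite kernel and cokernel induces isomorphisms
on the $h^i$, and non-zero integers are invertible in the quotient category.
Hence, for a system $V$ with stable lattice $L$, the object
$$h^i(V):=h^i(V/L),\qquad\mbox{where } V/L=\oplus_\ell V_\ell/L_\ell,$$
is independent of $L$ and functorial in $V$. A short exact sequence of
systems gives a long exact sequence, as one sees by using induced lattices.

Let $V=V^j(Z,Z')$, and let $L$ be the image of integral cohomology. The
sequence $0\to\Z(1)\to\Q(1)\to\mu\to0$ identifies $V/L$ with a submodule of
finite index of $H^j(\ov Z,\ov Z';\mu)$, compatibly with the long exact
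sequence of the pair. So the objects $h^i$, and the connecting maps between
them, can be computed either with systems or with $\mu$-coefficients.

\begin{lem}\label{positive}
Let $k$ be finitely generated over $\Q$ and let $\K=\{k\}$. Then
$h^0(W_0V)=h^0(V)$ for every geometric system $V$.
\end{lem}
{\it Proof.} By (W3) it suffices to show that $h^0(V)=0$ when $V=V^i(Y)(j)$
has non-zero weight and $Y$ is smooth and projective. The argument is well
known. Extend $Y$ to a smooth projective family over a normal scheme of
finite type over $\Z$ with function field $k$. Take a closed point of the
base, of residue characteristic $p$. By \cite{De2}, the characteristic
polynomial $f$ of Frobenius on $V_\ell$, $\ell\ne p$, has rational
coefficients independent of $\ell$, and $f(1)\neq0$. By Cayley--Hamilton,
$f(1)$ kills $(V_\ell/L_\ell)^\Ga$ for all $\ell\neq p$. A closed point of
another residue characteristic takes care of $\ell=p$. QED

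\section{Extensions by the homology of an abelian variety}\label{arith}

In this section $k$ is a number field or a $p$-adic field, with
$\ov k\subset\C$. The symbol $k_v$ denotes a non-archimedean completion of
$k$ in the first case, and $k$ itself in the second. Its residue field has
characteristic $p$ and cardinality $q$, and $\Ga_v=\Ga_{k_v}$.

Let $J$ be an abelian variety over $k$, and let
\begin{equation}
0\to V(J)\to E\to F\to0\label{ext}
\end{equation}
be an exact sequence of geometric systems with $F$ {\it pure of weight
$0$}. Adding $H_1(J(\C),\Z)$ to a small enough stable lattice in $E$, we get
a stable lattice $L$ with $L\cap V(J)=H_1(J(\C),\Z)$. Let $M$ be its image
in $F$. The exact sequence $0\to J_\tors\to E/L\to F/M\to0$ defines, for any
extension $K/k$, a homomorphism
$$\theta_K:(F/M)^{\Ga_K}\stackrel{\delta}{\lra}H^1(K,J_\tors)\lra H^1(K,J).$$

\subsection{Local fields}

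We use the following results of $p$-adic Hodge theory.

\smallskip

(H1) The $p$-adic cohomology of any variety over $k_v$ is de Rham
\cite{Bei}. Hence $E_p$ is de Rham, and so potentially semistable
\cite{Ber}. The cohomology of a smooth projective variety with good
reduction is crystalline \cite{Fa}. In that case the linearised crystalline
Frobenius has the same characteristic polynomial as the geometric Frobenius
on $\ell$-adic cohomology \cite{KM}.

(H2) The class in $H^1(k_v,V(J)_p)$ of a de Rham extension of $\Q_p$ by
$V(J)_p$ lies in the Kummer image of $J(k_v)\otimes\Q$
\cite[Example 3.11]{BK}. In particular, such a class is killed by
$H^1(k_v,V(J)_p)\to H^1(k_v,J[p^\infty])\to H^1(k_v,J)$.

(H3) Let $k_v/\Q_p$ be unramified, and fix an interval of integers that
contains $0$ and has length less than $p-2$. Let ${\rm MF}$ be the abelian
category of finitely generated Fontaine--Laffaille modules whose filtration
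jumps lie in this interval. There is an exact, fully faithful functor from
${\rm MF}$ to $\Z_p[\Ga_v]$-modules that sends the unit object ${\bf 1}$ to
$\Z_p$. It identifies the torsion-free objects with the stable lattices in
crystalline representations whose filtration jumps lie in the interval. For
$D$ in ${\rm MF}$, the group $\Ext^1_{\rm MF}({\bf 1},D)$ is functorially the
cokernel of $1-\varphi_0:{\rm Fil}^0D\to D$. See \cite{FL}, \cite{Bre} and
\cite[\S4]{BK}.

\begin{prop}\label{local}
{\rm (i)} The image of $\theta_{k_v}$ is finite.

{\rm (ii)} If $k$ is a number field, then $\theta_{k_v}=0$ for almost all
$v$.
\end{prop}
{\it Proof.} (i) By Tate duality, $H^1(k_v,J)$ is dual to $J^t(k_v)$, where
$J^t$ is the dual abelian variety \cite[I.3.4]{Mi}. The compact group
$J^t(k_v)$ has an open pro-$p$ subgroup, so the prime-to-$p$ part of
$H^1(k_v,J)$ is finite. The image of $F_p^{\Ga_v}$ in $(F_p/M_p)^{\Ga_v}$ is
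the maximal divisible subgroup, and has finite index. For non-zero
$x\in F_p^{\Ga_v}$, the inverse image of $\Q_px$ in $E_p$ is de Rham by
(H1). By (H2), $\theta_{k_v}$ vanishes on the image of $F_p^{\Ga_v}$. This
proves (i).

(ii) By (W3), $F$ is a summand of the twisted cohomology of finitely many
smooth projective varieties. In particular the Hodge--Tate weights of $E_p$
are bounded independently of $v$. After discarding finitely many places we
may assume that these varieties and $J$ have good reduction at $v$, that
$k_v/\Q_p$ is unramified, and that the filtration jumps of $E_p$ lie in an
interval as in (H3).

Let $\ell\neq p$. Inertia acts trivially on $V(J)_\ell$ and on $F_\ell$. Its
action on $E_\ell$ therefore factors through $\Z_\ell(1)$ and is given by a
Frobenius-equivariant map $F_\ell(1)\to V(J)_\ell$. The two sides have
Frobenius weights $-2$ and $-1$, so this map is zero and $E_\ell$ is
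unramified. Thus the $\ell$-part of $\delta$ factors through
$H^1(k_v^{\rm nr}/k_v,J[\ell^\infty])$. This group is zero, since $1$ is not
an eigenvalue of Frobenius on $V(J)_\ell$.

We now turn to $\ell=p$, and first show that $E_p$ is crystalline. Inertia
acts on $D_{\rm pst}(E_p)$ through a finite quotient. It also acts
unipotently, because $V(J)_p$ and $F_p$ are crystalline. So it acts
trivially, and $E_p$ is semistable. The monodromy operator $N$ factors
through a map $D_{\rm cris}(F_p)\to D_{\rm cris}(V(J)_p)$. It satisfies
$N\Phi=q\Phi N$, where $\Phi$ is the linearised Frobenius. By (H1), the
eigenvalues of $\Phi$ have complex absolute value $1$ on the source and
$q^{-1/2}$ on the target. Hence $N=0$, as required.

By (H3), the sequence $0\to T_pJ\to L_p\to M_p\to0$ comes from an exact
sequence $0\to D_J\to D_E\to D_F\to0$ in ${\rm MF}$. Let
$x\in(F_p/M_p)^{\Ga_v}$ be killed by $p^m$, and view it as an element of
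$(M_p/p^m)^{\Ga_v}$. By full faithfulness it comes from a morphism
${\bf 1}\to D_F/p^m$. Pulling back $D_E/p^m$ gives an element of
$\Ext^1_{\rm MF}({\bf 1},D_J/p^m)$, whose image in $H^1(k_v,J[p^m])$ is the
boundary of $x$. The description of $\Ext^1$ in (H3) shows that this element
lifts to $\Ext^1_{\rm MF}({\bf 1},D_J)$. So the boundary of $x$ is the
reduction of the class $e\in H^1(k_v,T_pJ)$ of a lattice in a crystalline
representation. Then $\delta(x)$ is the image of
$p^{-m}e\in H^1(k_v,V(J)_p)$, and $\theta_{k_v}(x)=0$ by (H2). QED

\subsection{A uniform bound}

Let $0\to\G_m^r\to{\mathcal G}\to J\to0$ be a semi-abelian variety over $k$.
Let $\partial_K$ be the composition of $\theta_K$ with the connecting map
$H^1(K,J)\to\Br(K)^r$. Since $H^2(K,\mu)=\Br(K)$, this is also the
composition of $\delta$ with the connecting map of
$0\to\mu^r\to{\mathcal G}_\tors\to J_\tors\to0$.

\begin{prop}\label{uniform}
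There is an integer $n>0$ such that $n\partial_K=0$ for every algebraic
extension $K$ of $k$.
\end{prop}
{\it Proof.} By Proposition \ref{local} there is an even integer $n>0$ with
$n\theta_{k_v}=0$ for all $v$. Let $x\in(F/M)^{\Ga_K}$. The stabiliser of
$x$ is open, so we may assume that $K/k$ is finite. Let $K_w$ be a
completion of $K$ above $k_v$. Corestriction commutes with connecting maps,
so
$$\cores_{K_w/k_v}\big(n\,\partial_{K_w}(x)\big)
=n\,\partial_{k_v}\big(\cores_{K_w/k_v}(x)\big)=0.$$
The corestriction $\Br(K_w)\to\Br(k_v)$ preserves local invariants, so it is
injective. Hence $n\partial_{K_w}(x)=0$. This settles the $p$-adic case. In
the number field case $n\partial_K(x)$ also vanishes at the archimedean
places, since $n$ is even. It is therefore zero by the
Albert--Brauer--Hasse--Noether theorem. QED

\section{Proof of the main theorem via affine curves}\label{proof}

\subsection{Finiteness}

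\begin{theo}\label{main}
Let $X$ be a separated scheme of finite type over a field $k$ of
characteristic zero. Suppose that $X$ is normal, or that $\ov X$ is obtained
by base change from a variety over $\ov\Q$.

{\rm (i)} If $X$ is proper, then $\Coker(\alpha_K)$ is finite for every
field extension $K/k$, and its order is bounded independently of $K$.

{\rm (ii)} If $k$ is finitely generated over $\Q$, then $\Coker(\alpha)$ is
finite.

In particular, $\Coker(\alpha)$ is finite for every variety over a number
field. Moreover, the conclusion of {\rm (i)} holds for every proper variety
over a $p$-adic field.
\end{theo}

Until \S\ref{end} we assume that $\ov k\subset\C$ and that we are in one of
two situations:

\smallskip

(P) $X$ is proper, and $\K$ consists of all fields between $k$ and $\ov k$;

(F) $k$ is finitely generated over $\Q$, and $\K=\{k\}$.

\smallskip

\noindent By (W1) in the first case and Lemma \ref{positive} in the second,
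\begin{equation}
h^0(W_0V)=h^0(V)\quad\mbox{for every quotient $V$ of $V^2(X)$.}\label{w0}
\end{equation}

\begin{lem}\label{lift}
The map $h^0(H^2(\ov X,\mu))\to h^0(\Br(\ov X))$ is surjective.
\end{lem}
{\it Proof.} Put $V=V^2(X)$, and let $N\subset V$ be the $\Q$-span of the
Chern classes of line bundles on $\ov X$. By (W2), $N$ is a pure subsystem
of weight $0$. By (\ref{kummer}), the map in question is
$h^0(V)\to h^0(V/N)$. The injection $N\to\Gr_0V$ has a retraction by (W3).
Hence the surjection $W_0V\to W_0(V/N)$ splits, and we conclude by
(\ref{w0}). QED

\subsection{The differential}

\begin{prop}\label{diff}
In situation {\rm (P)} or {\rm (F)}, suppose that $X$ is normal, or that $k$
is a number field or a $p$-adic field. Then one positive integer kills the
cokernel of $H^2(X_K,\mu)\to H^2(\ov X,\mu)^{\Ga_K}$ for all $K\in\K$.
\end{prop}
{\it Proof.} By Lemma \ref{change}\,(i) we may replace $k$ by a finite
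extension whenever we wish. Treating connected components separately, we
assume that $\ov X$ is connected and that $X$ has a $k$-point $x$. This
point forces the differentials into the bottom row of the spectral sequence
$$H^i(K,H^j(\ov X,\mu))\Rightarrow H^{i+j}(X_K,\mu)$$
to vanish. So the cokernel in the statement is the image of $d_2^{0,2}$, and
we have to show that
$$d_2:h^0(V^2(X))\lra h^2(V^1(X))$$
is zero. We may assume that $V^1(X)\neq0$.

\smallskip

{\it Step 1: an affine curve.} In each of the finitely many connected
\'etale double covers of $\ov X$, join the two points above $x$ by a
connected closed curve. The cover remains non-trivial over the image of this
curve in $\ov X$. Take the reduced union of these images, and remove one
smooth point of the union from each irreducible component. Removing such
points is injective on $H^1$. We obtain an affine curve $C$, which we may
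assume to be defined over $k$, such that $H^1(X(\C),\Z/2)$ injects into
$H^1(C(\C),\Z/2)$.

The kernel of $H^1(X(\C),\Z)\to H^1(C(\C),\Z)$ is a direct summand of a free
abelian group. It is zero modulo $2$, hence zero. Thus $V^1(X)\to V^1(C)$ is
injective.

Let $\widehat C$ be the projective curve obtained from $C$ by adding smooth
points, and let $J$ be the Jacobian of its normalisation. The quotient
${\mathcal G}$ of $\Pic^0_{\widehat C/k}$ by its unipotent radical is an
extension of $J$ by a torus. We may assume that this torus is $\G_m^r$. The
map $V^1(\widehat C)\to V^1(C)$ is injective and its cokernel is pure of
weight $0$. So $G:=W_{-1}V^1(C)$ equals $V^1(\widehat C)$. With
$T=W_{-2}G$ we have an exact sequence
\begin{equation}
0\to T\to G\to V(J)\to0.\label{jac}
\end{equation}
Modulo the integral lattices it becomes
$0\to\mu^r\to{\mathcal G}_\tors\to J_\tors\to0$.

\smallskip

{\it Step 2: a $2$-extension.} A closed embedding $C\subset\A^m$ makes $C$ a
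closed subvariety of $X'=X\times\A^m$. The variety $X'$ has the same
cohomology and the same spectral sequence as $X$. An affine curve over
$\ov k$ has no cohomology in degree $2$, so we get an exact sequence of
geometric systems
\begin{equation}
0\to V^1(X)\to V^1(C)\to V^2(X',C)\to V^2(X)\to0.\label{two}
\end{equation}
The lemma of \cite[\S3.1]{CTS}, applied to the sequence of sheaves
$0\to j_!\mu\to\mu\to i_*\mu\to0$ of the pair $(X',C)$, says the following.
Let $B_1$ be the image of $H^1(\ov X,\mu)$ in $H^1(\ov C,\mu)$. Then
$d_2^{0,2}$ followed by $H^2(K,H^1(\ov X,\mu))\to H^2(K,B_1)$ is, up to
sign, the double connecting map of
$$0\to B_1\to H^1(\ov C,\mu)\to H^2(\ov X',\ov C;\mu)\to H^2(\ov X,\mu)\to0.$$
The map $H^1(\ov X,\mu)\to B_1$ has finite kernel. Hence $d_2$ is, up to
sign, the double connecting map of (\ref{two}).

\smallskip

{\it Step 3: removing weight $0$.} Put
$$Q=V^1(C)/V^1(X),\qquad R=W_{-1}Q,\qquad F_1=W_0V^2(X).$$
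Since $Q=W_0Q$, the system $W_0V^2(X',C)$ is an extension of $F_1$ by $Q$.
By (W3) the injection $\Gr_0Q\to\Gr_0V^2(X',C)$ has a retraction. Let $E_1$
be the kernel of the resulting map $W_0V^2(X',C)\to\Gr_0Q$. We obtain an
exact sequence
\begin{equation}
0\to R\to E_1\to F_1\to0.\label{e1}
\end{equation}

{\it Step 4: removing weight $-1$.} The surjection $G\to R$ induces a
surjection $V(J)\to\Gr_{-1}R$, which has a section $s$ by (W3). Let
$G'\subset G$ be the inverse image of $s(\Gr_{-1}R)$. The map $G'\to R$ is
bijective on $\Gr_{-1}$. On $W_{-2}$ it is surjective, with kernel
$T':=W_{-2}V^1(X)$. So the sequence
\begin{equation}
0\to T'\to G'\to R\to0\label{gprime}
\end{equation}
is exact. Splicing (\ref{gprime}) and (\ref{e1}) gives a $2$-extension that
maps to (\ref{two}) by inclusions. We have $h^0(F_1)=h^0(V^2(X))$ by
(\ref{w0}). It therefore suffices to prove that the composition of
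connecting maps
\begin{equation}
h^0(F_1)\lra h^1(R)\lra h^2(T')\label{obs}
\end{equation}
is zero.

If $X$ is normal, the fundamental group of the smooth locus of $\ov X$ maps
onto that of $\ov X$. Then $V^1(X)$ injects into $V^1$ of a smooth variety,
and $T'=0$ by (W1). This finishes the proof in the normal case.

\smallskip

{\it Step 5: the toric part.} Now let $k$ be a number field or a $p$-adic
field. Write $T=T'\oplus T''$, and let $\phi:R\to V(J)$ be the projection to
$\Gr_{-1}R$ followed by $s$. The map $G'\to G/T''$ defines a morphism from
(\ref{gprime}) to
$$0\to T/T''\to G/T''\to V(J)\to0,$$
which is an isomorphism on the left and $\phi$ on the right. Hence
(\ref{obs}) factors through the composition
\begin{equation}
h^0(F_1)\lra h^1(R)\stackrel{\phi}{\lra}h^1(V(J))\lra h^2(T),\label{last}
\end{equation}
whose last arrow is the connecting map of (\ref{jac}).

Let $0\to V(J)\to E_2\to F_1\to0$ be the push-out of (\ref{e1}) along
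$\phi$. By (W3), $V(J)$ has a complement in $\Gr_{-1}E_2$. Let $E$ be the
quotient of $E_2/W_{-2}E_2$ by this complement. Then $E$ is geometric, and it
is an extension of $F=\Gr_0F_1$ by $V(J)$, as in (\ref{ext}). The map
$E_2\to E$ is the identity on $V(J)$. So (\ref{last}) factors through
$$h^0(F)\lra h^1(V(J))\lra h^2(T).$$
This composition is the family $(\partial_K)_{K\in\K}$, which is zero by
Proposition \ref{uniform}. QED

\subsection{End of the proof}\label{end}

Under the hypotheses of Proposition \ref{diff}, that proposition and Lemma
\ref{lift} bound the exponent of $\Coker(\alpha_K)$ for $K\in\K$. By
\S\ref{brauer} they also bound its order.

Now let $X$ and $k$ be as in Theorem \ref{main}. By Lemma
\ref{change}\,(i) we may pass to a finite extension of $k$ and assume that
$X=X_0\times_{k_0}k$. Here either $k_0$ is finitely generated and $X_0$ is
normal, or $k_0$ is a number field or a $p$-adic field. In each case
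$\ov k_0$ embeds in $\C$, and $X_0$ is proper if $X$ is.

Given $K/k$, let $K_0$ be the algebraic closure of $k_0$ in $K$. By Lemma
\ref{change}\,(ii), $\Coker(\alpha_K)$ is a quotient of the corresponding
group for $X_0$ over $K_0$. If $X$ is proper, we apply situation (P) to
$X_0/k_0$. In case (ii) we take $K=k$. Then $K_0$ is finite over $k_0$, and
we apply situation (F) over $K_0$. QED

\medskip

\noindent{\bf Remark.} Normality was used only to ensure that
$W_{-2}V^1(X)=0$. The theorem therefore also holds for geometrically
unibranch varieties, and for varieties with $b_1(\ov X)=0$. The latter
include all projective complete intersections of dimension at least $2$,
whatever their singularities.

\section{Pinched varieties}\label{pinched}

Let $Y$ be a smooth, projective, geometrically connected variety of positive
dimension over a field $K$. Let $\Sigma\subset Y(K)$ be a finite set with at
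least two elements. Identifying the points of $\Sigma$ gives a finite
morphism $\nu:Y\to X$, see \cite{Fe}. The variety $X$ is geometrically
integral and has one singular point. It is projective, because every line
bundle on $Y$ descends to $X$.

\begin{lem}\label{pinch}
Let $z$ be a zero-cycle of degree $0$ supported on $\Sigma$, with trivial
image in the Albanese variety of $Y$. If $\Br(X)\to\Br(\ov X)^{\Ga_K}$ has
finite cokernel, then the evaluation map $\Br(Y)\to\Br(K)$,
$b\mapsto b(z)$, has image of finite exponent.
\end{lem}
{\it Proof.} The cokernel of the injection $\G_{m,X}\to\nu_*\G_{m,Y}$ is
supported at one point. So $\nu^*:\Br(\ov X)\to\Br(\ov Y)$ is an
isomorphism. Let $n$ kill the cokernel in the statement. For $b\in\Br(Y)$ we
can write $nb=\nu^*b'+b''$, where $b'\in\Br(X)$ and $b''$ vanishes on
$\ov Y$. Since $\nu_*z=0$, we have $nb(z)=b''(z)$.

The cycle $z=\sum n_yy$ defines an extension of $\Pic(\ov Y)$ by $\ov K^*$,
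whose fibre over ${\mathcal L}$ consists of the trivialisations of
$\otimes{\mathcal L}_y^{n_y}$. It is classical that $b''(z)$ is, up to sign,
the image of the class of $b''$ in $H^1(K,\Pic(\ov Y))$ under the connecting
map of this extension; cf.\ \cite{Ma}. Over $\Pic^0(\ov Y)$, this is the
extension that the Barsotti--Weil formula attaches to the Albanese image of
$z$, so it splits there. Thus $b''(z)$ is killed by the exponent of
$H^1(K,\NS(\ov Y))$. This exponent is finite because $\NS(\ov Y)$ is
finitely generated. QED

\medskip

The use of the Albanese kernel to produce pathologies on singular varieties
goes back at least to Bloch \cite[Appendix A]{Ja}. Bloch and Beilinson
conjecture that this kernel vanishes over $\ov\Q$, whereas it can be
non-zero in transcendence degree $1$, see \cite{GGP}. Galois descent for the
Brauer group has the same threshold.

\begin{theo}\label{counter}
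Let $k$ be the maximal abelian extension of $\Q(\sqrt{-1})$. Let $E$ be the
elliptic curve $y^2=x^3-2x$, and let $P$ be a non-zero multiple of
$(2,2)\in E(\Q)$ that reduces to $0$ modulo $5$. Put $K=k(E)$, and let
$\eta\in E(K)$ be the generic point. Let $X$ be the projective surface over
$K$ obtained from $E\times E$ by identifying the four points
$$(0,0),\quad(P,0),\quad(0,\eta),\quad(P,\eta).$$
Then the cokernel of $\Br(X)\to\Br(\ov X)^{\Ga_K}$ is infinite.
\end{theo}
{\it Proof.} The double of $(2,2)$ has abscissa $9/4$, so $(2,2)$ has
infinite order. The curve $E$ has complex multiplication by
$\Z[\sqrt{-1}]$. Hence all its torsion points are defined over $k$, and its
good reduction $\tilde E$ at $5$ is ordinary. The cycle
$$z=(P,\eta)-(P,0)-(0,\eta)+(0,0)$$
has trivial Albanese image. By Lemma \ref{pinch} it suffices to find Brauer
classes on $(E\times E)_K$ whose values at $z$ have unbounded order.

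Let $n=5^m$, and let $\tau\in H^1(E_k,E[n])$ be the class of the torsor
given by multiplication by $n$. Let $\psi$ be any endomorphism of the
abelian group $E[n]$; it is Galois-equivariant over $k$. The Weil pairing
gives a class
$$b=\psi_*(p_1^*\tau)\cup p_2^*\tau\in\Br((E\times E)_k).$$
Put $c=\psi_*\tau(P)\in\Hom(\Ga_k,E[n])$. Since $\tau(0)=0$, the value $b(z)$
is the image of $c\cup\tau$ under the injection $\Br(E_k)\to\Br(K)$. The map
$\Br(E_k)\to H^1(k,\Pic(\ov E))=H^1(k,E)$ sends $c\cup\tau$ to the image of
$c$, up to sign \cite[Thm.~4.1.1]{Sk}. We show that this image can have
arbitrarily large order.

Embed $k$ in $\Q_5^{\rm ab}=\Q_5^{\rm nr}(\mu_{5^\infty})$. Let $I$ be the
inertia group of $\Q_5$, and let $I'\subset I$ be the absolute Galois group
of $\Q_5^{\rm ab}$. The Tate module $T^0\subset T_5E$ of the formal group of
$E$ is isomorphic to $\Z_5(1)$ as an $I$-module. Taking division points of
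$P$ in the formal group gives a Kummer class $\kappa\in H^1(I,T^0)$. The
formal logarithm shows that $P$ is not infinitely $5$-divisible in the
formal group over $\Q_5^{\rm nr}$, so $\kappa\neq0$. The group
$H^1(I/I',T^0)=H^1(\Z_5^*,\Z_5(1))$ vanishes, because the central element
$-1$ acts as $-1$. So there is a $\sigma\in I'$ with $\kappa(\sigma)\neq0$.

The element $\tau(P)(\sigma)\in E[n]$ is $\kappa(\sigma)$ modulo $n$, and its
order tends to infinity with $m$. Reduction maps $E[n]\cong(\Z/n)^2$ onto
$\tilde E(\ov\F_5)[n]\cong\Z/n$. Every element of $(\Z/n)^2$ is a multiple of
a basis vector. So we can choose $\psi$ such that the reduction of
$c(\sigma)$ has the same order as $\tau(P)(\sigma)$. Since $I'$ acts
trivially on $\tilde E(\ov\F_5)$, restriction and reduction define a
homomorphism
$$H^1(k,E)\lra\Hom(I',\tilde E(\ov\F_5)).$$
The images of our classes $c$ under this map have unbounded order. QED

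\medskip

\noindent{\bf Examples}

Glue two copies of ${\mathbb P}^2_\Q$ along a singular cubic $D$ by means of
an automorphism $g$ of $D$. For the resulting surface $X$, the
Mayer--Vietoris sequence gives
$$H^2(\ov X,\G_m)=\Pic(\ov D)/\langle{\mathcal O}(1),g^*{\mathcal O}(1)\rangle.$$
It also shows that $H^2(X,\G_m)$ has the same image in this group as
$\Pic(D)$. Take a rational flex as the origin of the smooth locus of $D$.

1. Let the smooth locus be $\G_m$ and let $g(t)=-t$. Then
$H^2(\ov X,\G_m)=\ov\Q^*/\{\pm1\}\times\Z/3$, and the cokernel of
$H^2(X,\G_m)\to H^2(\ov X,\G_m)^\Ga$ is $\Q^*/\Q^{*2}$. So in Theorem
\ref{main} it is necessary to work with the torsion subgroup.

2. Let the smooth locus be $\G_a$ and let $g(t)=t+1$. Then
$H^2(\ov X,\G_m)=\ov\Q/3\Z\times\Z/3$. Thus $\Br(\ov X)^\Ga$ itself can be
infinite for a proper variety over $\Q$.

\section{Finitely generated fields}\label{fg}

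\begin{prop}\label{components}
Let $X$ be a variety over a field $k$ finitely generated over $\Q$. Let
$Y_0$ be the disjoint union of smooth projective models of the reduced
irreducible components of $X$. If $\Br(\ov Y_0)^\Ga$ is finite, then
$\Coker(\alpha)$ is finite.
\end{prop}
{\it Proof.} We use simplicial Picard groups, as in \cite{BS}. Choose a
proper hypercovering $U_\bullet\to X$ that is open and dense in a smooth
projective simplicial variety $Y_\bullet$, with $U_0$ birational to
$X_{\rm red}$. This may change $Y_0$, but not $\Br(\ov Y_0)$. Put
$\Pi=H^1(\ov U_\bullet,\G_m)$ and $B=H^2(\ov U_\bullet,\G_m)$. Cohomological
descent for $\mu$ and the Kummer sequences give
$$0\to\Pi\otimes\Q/\Z\to H^2(\ov X,\mu)\to B_\tors\to0.$$

Call a $\Ga$-module $M$ {\it small} if $(M^\Ga)_\tors$ has finite exponent.
Submodules and extensions of small modules are small, and so are finitely
generated modules. If $A$ is an abelian variety or a torus, and
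$\Lambda\subset A(\ov k)$ is a finitely generated submodule, then
$A(\ov k)/\Lambda$ is small. To see this, we may assume that
$\Lambda\subset A(k)$ and that the torus is split. In the exact sequence
$$0\to A(k)/\Lambda\to(A(\ov k)/\Lambda)^\Ga\to H^1(k,\Lambda)$$
the last group has finite exponent. The first has finite torsion, because
$A(k)$ is the sum of a finite group and a free abelian group, by the
Mordell--Weil--N\'eron theorem or the unit theorem.

We claim that $B$ is small. Consider the spectral sequence
$E_1^{ij}=H^j(\ov U_i,\G_m)$, with first differential $d$. It filters $B$ by
submodules of the three modules
$$\Br(\ov U_0),\qquad\Pic(\ov U_1)/d\,\Pic(\ov U_0),\qquad
\big({\mathcal O}(\ov U_2)^*/d\,{\mathcal O}(\ov U_1)^*\big)/d_2(E_2^{0,1}).$$
The first is small, since $\Br(\ov Y_0)^\Ga$ has finite index in
$\Br(\ov U_0)^\Ga$; see \cite[\S6]{CTS} or \cite[Prop.~2.1]{Qi}. The second
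is an extension of a finitely generated module by some $A(\ov k)/\Lambda$,
where $A$ is the cokernel of $\Pic^0_{Y_0}\to\Pic^0_{Y_1}$. The third has the
same form, with $A$ replaced by the torus $S$ defined by
$S(\ov k)={\mathcal O}(\ov Y_2)^*/d\,{\mathcal O}(\ov Y_1)^*$, provided that
$d_2(E_2^{0,1})$ is finitely generated.

To check this last point, let $A_0$ be the identity component of the kernel
of $\Pic^0_{Y_0}\to\Pic^0_{Y_1}$. The group $E_2^{0,1}$ is finitely
generated modulo the image of $A_0(\ov k)$. On $A_0(\ov k)$ the map $d_2$
factors through the analogous map $A_0(\ov k)\to S(\ov k)$ for $Y_\bullet$.
The latter sends ${\mathcal L}$ to the class of the unit $dt$, where $t$ is
a trivialisation of $d{\mathcal L}$ on $\ov Y_1$. By the seesaw principle,
such trivialisations of the universal bundle exist Zariski locally on
$\ov A_0$. So this homomorphism is a morphism from an abelian variety to a
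torus, and is zero. The claim follows.

Hence there is an integer $n>0$ such that $na\in\Pi\otimes\Q/\Z$ for all
$a\in H^2(\ov X,\mu)^\Ga$. The map $\Pi\otimes\Q/\Z\to H^2(\ov X,\mu)$
factors through $c_1(\Pi)\otimes\Q/\Z$, and
$c_1(\Pi)\subset H^2(X(\C),\Z(1))$ is finitely generated. Choose a finite
extension $k'/k$ over which simplicial line bundles generating $c_1(\Pi)$
are defined. Then $na$ lifts to
$H^2(U_{\bullet,k'},\mu)=H^2(X_{k'},\mu)$. By corestriction, $[k':k]na$
lifts to $H^2(X,\mu)$. We conclude by Lemma \ref{lift}, in situation (F),
and \S\ref{brauer}. QED

\medskip

By \cite{SZ}, the proposition applies when every component of
$\ov X_{\rm red}$ is birational to an abelian variety or to a K3 surface.

\begin{theo}\label{equiv}
The following statements, in which $k$ ranges over all finitely generated
extensions of $\Q$, are equivalent.

{\rm (i)} $\Coker(\alpha)$ is finite for every variety over $k$.

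{\rm (ii)} $\Coker(\alpha)$ is finite for every geometrically integral
projective variety over $k$ with one singular point.

{\rm (iii)} $\Br(\ov Y)^\Ga$ is finite for every smooth projective variety
$Y$ over $k$.
\end{theo}
{\it Proof.} Clearly (i) implies (ii), and (iii) implies (i) by Proposition
\ref{components}.

Assume (ii). To prove (iii) we may enlarge $k$, and assume that $Y$ is
geometrically connected of dimension at least $2$. We may also assume that
$Y$ has a smooth linear section $D$ of dimension $1$ with a $k$-point $y$.
The Jacobian of $D$ maps onto the Albanese variety of $Y$. Let $\eta$ be the
generic point of $Y$. There is therefore a finite extension $K$ of $k(Y)$,
and a zero-cycle $z'$ of degree $0$ supported on $D(K)$, such that
$z=\eta-y-z'$ has trivial Albanese image. Pinch $Y_K$ along $\eta$, $y$ and
the support of $z'$. By (ii) and Lemma \ref{pinch}, one integer kills $b(z)$
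for all $b\in\Br(Y)$.

By Tsen's theorem $\Br(\ov D)=0$. So the image of $b(z)$ in $\Br(K\ov k)$
equals that of $b(\eta)$, which is the image of $\alpha(b)$ under
$$\Br(\ov Y)\hookrightarrow\Br(\ov k(Y))\lra\Br(K\ov k).$$
The kernel of this composition is killed by $[K\ov k:\ov k(Y)]$. Hence the
image of $\Br(Y)$ in $\Br(\ov Y)$ has finite exponent, and so is finite.
Since $\Coker(\alpha)$ is finite for the smooth projective variety $Y$, the
group $\Br(\ov Y)^\Ga$ is finite. QED

\end{document}
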